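\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exa}{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}

\begin{document}

\title[Split Coxeter polytopes and $2$-Salem numbers]{Growth rates of split hyperbolic Coxeter polytopes and $2$-Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Umemoto showed that two one-parameter families of Coxeter dominoes in $\H^4$ have $2$-Salem growth rates. We prove that the growth rate of every Coxeter domino is a $2$-Salem number of degree $18$. We also extend Parry's theorem to all compact Coxeter polytopes in $\H^4$ whose vertex groups have a direct factor $A_1$: their growth functions have exactly two poles in the open unit disc. This leads to a criterion for garlands to have $2$-Salem growth rates. Finally, we realize infinitely many $2$-Salem numbers of the least possible degree, six.
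\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a compact Coxeter polytope in hyperbolic $n$-space $\H^n$. The reflections in its facets generate a cocompact Coxeter group. Counting the elements of this group by word length gives a rational function $f_P(t)$, the growth function, and an algebraic integer $\tau(P)>1$, the growth rate.

For $n=2,3$, Cannon--Wagreich \cite{CW} and Parry \cite{Pa} showed that $\tau(P)$ is a Salem number or a quadratic unit. This fails for $n=4$. There Kellerhals and Perren \cite{KP} conjectured that $f_P$ has exactly two poles in $(0,1)$, both simple, and that the non-real poles lie in an annulus determined by one of them. They verified this for right-angled polytopes and for polytopes with at most six facets.

The natural candidates for growth rates in $\H^4$ are thus the $2$-Salem numbers of Kerada \cite{Ker}. T.~Zehrt and C.~Zehrt \cite{ZZ} found a sequence of garlands whose growth functions have denominators of degree $16$ with the appropriate root distribution. Smyth \cite[footnote 1]{Sm} sketched a proof that these denominators are all irreducible, using the table of Salem numbers below $1.3$; see also Komori's lecture \cite{Ko} on garlands. Umemoto \cite{U} studied the \emph{Coxeter dominoes}, which are glued from copies of a totally truncated simplex $T$. Their growth functions have denominators $Q_{\ell,m,n}(t)$ of degree $18$, depending on three parameters. She located the roots of all these polynomials and excluded quadratic factors. Her main theorem says that $Q_{0,n,n}$ and $Q_{n,0,n}$ are irreducible if $n\equiv1\pmod 3$, so that the corresponding growth rates are $2$-Salem numbers.

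Our main result (Theorem \ref{main}) removes all of these restrictions: \emph{every $Q_{\ell,m,n}$ is irreducible, and the growth rate of every Coxeter domino is a $2$-Salem number of degree $18$.} The dominoes therefore realize asymptotically $X^3/512$ distinct $2$-Salem numbers below $X$, whereas the families above realize $O(X)$. Smyth's argument is not available here, because the second conjugate outside the unit circle exceeds $1.37$.

We also show that the root distribution found by Umemoto has a local geometric cause. Call $P\subset\H^4$ \emph{split} if at every vertex one of the four facets is orthogonal to the other three. The dominoes and all compact right-angled polytopes are split. We prove that the growth function of any split polytope has exactly two poles in the open unit disc, and that they are positive and simple (Theorem \ref{poles}). This is a four-dimensional analogue of Parry's theorem, and it confirms the Kellerhals--Perren conjecture for the whole class. We deduce a necessary and sufficient condition for almost all garlands built from a split polytope, along a facet with Salem growth rate, to have $2$-Salem growth rates (Theorem \ref{garland}). Garlands built from half of the right-angled $120$-cell give infinitely many $2$-Salem numbers of degree $6$, the least degree that a $2$-Salem number can have (Theorem \ref{six}). The garlands of \cite{ZZ} are not split, and we claim nothing new about them.

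The idea of locating poles through residues of constant sign is Parry's, and the gluing formula that we use is from \cite{ZZ}. The new point is a formula in dimension four in which these signs are visible (Proposition \ref{formula}). For irreducibility we replace the congruences of \cite{U} by the classical device of bounding resultants with auxiliary polynomials.

Split polytopes are introduced in \S2. In \S3 we recall what we need about growth functions and $2$-Salem numbers. The examples are constructed in \S4, and the theorems are stated and proved in \S5.

\section{Cocompact hyperbolic Coxeter groups}
\subsection{Faces and orthogonal facets}
We refer to \cite{V} for the following facts. A Coxeter polytope is a convex polytope whose dihedral angles have the form $\pi/m$ with integers $m\ge2$. \emph{All polytopes in this paper are compact.} A compact Coxeter polytope $P$ is simple. The reflections in the facets containing a face $\sigma$ generate a finite Coxeter group $W_\sigma$ of rank $\operatorname{codim}\sigma$, and every finite group generated by facet reflections arises in this way.

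Let $P\subset\H^4$. We write $\nu_i(P)$ for the number of $i$-faces. An edge $e$ is \emph{irreducible} if $W_e$ is of type $A_3$, $B_3$ or $H_3$. Otherwise $W_e$ is of type $I_2(m)\times A_1$ with $m\ge2$. For a $2$-face $Z$, let $\pi/m_Z$ be the dihedral angle of $P$ at $Z$, let $k_Z$ be the number of edges of $Z$, and let $j_Z$ be the number of irreducible ones.

A facet $F$ is \emph{orthogonal} if it meets all adjacent facets at right angles. It is then a Coxeter polytope in $\H^3$. Two Coxeter polytopes with isometric orthogonal facets can be glued along them, and the result is again a Coxeter polytope \cite[Chapter II, \S5]{V}.

\subsection{Split polytopes}
\begin{defi}
A Coxeter polytope $P\subset\H^4$ is \emph{split} if at each vertex $v$ one of the four facets is orthogonal to the other three. Equivalently, $W_v=W_e\times A_1$ for some edge $e$ at $v$.
\end{defi}

Gluing split polytopes along an orthogonal facet gives a split polytope. Indeed, the vertices of that facet disappear and the other vertices keep their groups.

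\begin{lem}\label{faces}
Let $P$ be split, and let $Z$ be a $2$-face with $m_Z\ge3$. Then $k_Z\ge5$ and $k_Z\ge2j_Z$.
\end{lem}
\begin{proof}
Let $v$ be a vertex of $Z$, and let $F$ be a facet at $v$ orthogonal to the other three. Since $m_Z\ge3$, it is not one of the two facets containing $Z$. So the normal of $F$ at $v$ is tangent to $Z$ and orthogonal to the normal of the fourth facet. Hence the angle of $Z$ at $v$ is $\pi/2$. A right-angled hyperbolic polygon has at least five sides. Finally, at most one edge at $v$ is irreducible, so no two irreducible edges of $Z$ meet.
\end{proof}

\section{Growth rates of cocompact hyperbolic Coxeter groups}
\subsection{Growth functions}
Let $a_k$ be the number of elements of word length $k$ in the reflection group of $P$. Put $f_P(t)=\sum a_kt^k$ and $\tau(P)=\limsup a_k^{1/k}$. Write $[m]=1+t+\dots+t^{m-1}$. We use the following results.
\begin{itemize}
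\item A finite Coxeter group $G$ with exponents $e_i$ has growth function $f_G=\prod[e_i+1]$ (Solomon \cite{So}).
\item Steinberg's formula \cite{St} is the following sum over all faces, including $P$:
\begin{equation}\label{st}
\frac1{f_P(t^{-1})}=\sum_\sigma\frac{(-1)^{\operatorname{codim}\sigma}}{f_{W_\sigma}(t)}.
\end{equation}
\item For $P\subset\H^4$ we have $1/f_P(1)=3\operatorname{vol}(P)/(4\pi^2)>0$ (Heckman \cite{He}).
\item In a non-elementary word hyperbolic group of growth rate $\tau$, the size of the ball of radius $k$ lies between two positive constant multiples of $\tau^k$ (Coornaert \cite[Th\'eor\`eme 7.2]{Coo}). Hence $1/\tau(P)$ is a simple pole of $f_P$.
\item If $P$ is glued from $P_1$ and $P_2$ along an orthogonal facet $F$, then by \cite[Corollary 2]{ZZ}
\begin{equation}\label{glue}
\frac1{f_P}=\frac1{f_{P_1}}+\frac1{f_{P_2}}+\gamma_F,\qquad \gamma_F:=\frac{t-1}{t+1}\cdot\frac1{f_F}.
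\end{equation}
\end{itemize}

We work with the variables
\[
x=t+\frac1t,\qquad y=\frac1{x+2},\qquad s=\frac1{1+t},\qquad u=\frac{1-t}{1+t}.
\]
They satisfy $y=s-s^2$, $u=2s-1$ and $u^2=1-4y$. For $m\ge2$, and for a finite Coxeter group $G$ of rank three with exponents $1,e_2,e_3$, put
\[
h_m=\frac{t\,[m-1]}{[2][m]},\qquad d_m=h_m-y,\qquad h_G=\frac{t\,[e_2][e_3]}{[e_2+1][e_3+1]}.
\]
Note that $d_2=0$ and $h_{I_2(m)\times A_1}=h_m$. The next lemma is a reformulation of the local computations behind Parry's theorem.

\begin{lem}\label{local}
\begin{enumerate}
\item Each $h_m$ and each $h_G$ is a rational function of $x$ vanishing at infinity. Its poles are simple, lie in $[-2,2)$, and have positive residues.
\item $1/f_{I_2(m)}=s^2-d_m$.
\item Let $m_1,m_2,m_3$ be the orders of the pairwise products of the generators of $G$, and put $\varepsilon_G=h_G-y-\sum_i d_{m_i}$. Then $\varepsilon_G=0$ if $G$ is reducible, and always
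\[
\frac1{f_G}=s^3-s\sum_i d_{m_i}-\frac u2\,\varepsilon_G .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is read off from the partial fraction expansions
\begin{gather*}
h_m=\frac1{2m}\sum_{\zeta^m=1}\frac{2-\zeta-\zeta^{-1}}{x-\zeta-\zeta^{-1}},\qquad h_{A_3}=\frac1x,\\
h_{B_3}=\frac1{6(x+2)}+\frac1{2x}+\frac1{3(x-1)},\\
h_{H_3}=\frac1{15(x+2)}+\frac1{3(x-1)}+\frac{3x-4}{5(x^2-x-1)}.
\end{gather*}
Since $1+t[m-1]=[m]$, we have $1/([2][m])=s-h_m=s^2-d_m$, which is (2). For reducible $G$, part (3) is (2) multiplied by $s$. For $A_3$, $B_3$ and $H_3$ the pairs $(e_2,e_3)$ are $(2,3)$, $(3,5)$ and $(5,9)$, and the orders are $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. In these three cases (3) is checked by clearing denominators.
\end{proof}

Let $F$ be a Coxeter polytope in $\H^3$ with $\nu$ vertices, hence with $3\nu/2$ edges and $\nu/2+2$ facets. Insert Lemma \ref{local} into \eqref{st}. The terms $d_m$ cancel, because $s-u/2=1/2$ and each edge has two ends. What remains is Parry's formula
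\[
\frac1{f_F}=uS_F,\qquad S_F:=1-\frac12\sum_v h_{G_v},
\]
where $G_v$ runs over the vertex groups of $F$. In particular
\begin{equation}\label{gamma}
\gamma_F=(4y-1)S_F .
\end{equation}
By Lemma \ref{local}(1), $S_F$ is increasing between its poles and on $[2,\infty)$. So $x_F:=\tau(F)+1/\tau(F)$ is its only zero in $[2,\infty)$, and its other zeros lie in $(-2,2)$.

\subsection{Salem and $2$-Salem numbers}
\begin{defi}
Let $\tau>1$ be a real algebraic integer with a conjugate on the unit circle. It is a \emph{Salem number} if it has no other conjugate outside the closed unit disc, and a \emph{$2$-Salem number} if it has exactly one.
\end{defi}

The conjugates of such a number come in reciprocal pairs, so a $2$-Salem number has degree at least $6$.

\begin{lem}\label{trace}
Let $\tau>1$, and let $\xi=\tau+1/\tau$ be an algebraic integer of degree $d$. Suppose that $j\in\{1,2\}$ of its conjugates lie in $(2,\infty)$ and that the other $d-j$ lie in $(-2,2)$. If $d>j$, then $\tau$ has degree $2d$, and it is a Salem number for $j=1$ and a $2$-Salem number for $j=2$. If $d=j$, then $\tau$ is totally real of degree at most $2j$.
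\end{lem}
\begin{proof}
If $d>j$, then $\xi^2-4$ has a negative conjugate, so it is not a square in the totally real field $\Q(\xi)$. Hence $\tau$ has degree $2d$, and its conjugates are all the solutions of $t+1/t=\xi'$ with $\xi'$ conjugate to $\xi$. If $d=j$, all these solutions are real.
\end{proof}

\section{Construction of split polytopes}
\subsection{Truncated simplices}\label{trunc}
Consider a connected Coxeter graph with five nodes whose Gram matrix has signature $(4,1)$. Suppose that all subgraphs with three nodes are of finite type, and that those with four nodes are of finite type or describe compact tetrahedra in $\H^3$. The graph defines a simplex, with an ultraideal vertex for each subgraph of the last kind. Cutting off these vertices by their polar hyperplanes gives a compact Coxeter polytope, in which the new facets are orthogonal and pairwise disjoint; see \cite[Proposition 4.4]{V} and \cite[\S4]{U}.

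The polytope $T$ of Schlettwein \cite{Sc} and Umemoto comes from the graph on $\{1,\dots,5\}$ with edges $12,34$ labelled $5$ and edges $14,23,25,45$ labelled $3$. All five vertices are cut off. Thus $T$ has $10$ facets and $20$ vertices, and it is split. It has six edges of type $H_3$ and three of type $A_3$. It has two $2$-faces with $m_Z=5$ and four with $m_Z=3$, all with $k_Z=6$ and $j_Z=3$. Its five truncating facets are of three types:
\[
\begin{array}{c|c|c|l}
\text{type}&\text{deleted node}&\text{vertex groups}&S_F\\ \hline
A&1\text{ or }3&H_3,H_3,A_3,A_3&1-h_{H_3}-h_{A_3}\\
B&2\text{ or }4&H_3,H_3,A_3,A_1^3&1-h_{H_3}-\frac12h_{A_3}-\frac12y\\
C&5&H_3,H_3,H_3,H_3&1-2h_{H_3}
\end{array}
\]
A \emph{Coxeter domino} is a polytope obtained from $n+1$ copies of $T$, where $n\ge0$, by $n$ successive gluings along truncating facets. We write $\ell$, $m$, $k$ for the numbers of gluings of types $A$, $B$, $C$, so that $n=\ell+m+k$.

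A second example $T'$ comes from the tree with edge $23$ labelled $5$ and edges $12,34,35$ labelled $3$. Three vertices are cut off, and two of the new facets are tetrahedra $[3,5,3]$. The two remaining vertices of the simplex have groups $A_3\times A_1$ and $A_2\times A_1^2$, so $T'$ is split. It has $8$ facets, $14$ vertices, three edges of type $H_3$ and one of type $A_3$. The $2$-faces with $m_Z\ge3$ have $(m_Z,k_Z,j_Z)=(3,5,1)$, $(3,5,2)$, $(3,5,2)$ and $(5,6,3)$.

\subsection{Half of the right-angled $120$-cell}\label{half}
The regular right-angled $120$-cell in $\H^4$ has $600$ vertices and $120$ dodecahedral facets $F_\alpha$, indexed by the roots $\alpha$ of $H_4$. Two distinct facets meet exactly when their roots form the angle $\pi/5$. Fix a root $\rho$. The numbers of roots at the angles $0$, $\pi/5$, $\pi/3$, $2\pi/5$, $\pi/2$ from $\rho$ are $1$, $12$, $20$, $12$, $30$, and the other roots form obtuse angles with $\rho$ (see \cite{Cox}).

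Let $r$ be the reflection in $\rho$, let $H$ be its mirror, and let $D$ be the half of the $120$-cell on the side of $\rho$. If $F_\alpha$ meets $H$, then it meets $F_{r\alpha}$. So either $r\alpha=\alpha$, or $\alpha$ forms the angle $2\pi/5$ with $\pm\rho$. In the first case $H$ cuts $F_\alpha$ orthogonally. In the second case $H$ bisects the right angle at the pentagon $F_\alpha\cap F_{r\alpha}$.

Hence $D$ is a Coxeter polytope with $45+30+1=76$ facets. Its dihedral angles are $\pi/2$, except for the angle $\pi/4$ at twelve pentagons in $H$. No two of these pentagons meet, since the group $[4,4]$ is infinite. So $D$ is split and has no irreducible edge. The facet $F_\rho$ and any facet $F_\alpha$ with $\alpha$ at the angle $\pi/3$ from $\rho$ are disjoint orthogonal facets of $D$. Both are regular right-angled dodecahedra.

\section{Main theorems}
\subsection{Growth functions of split polytopes}
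\begin{prop}\label{formula}
Let $P\subset\H^4$ be split. Then $1/f_P(t)=R_P(x)$, where
\begin{equation}\label{R}
R_P=1-\nu_3y+\nu_0y^2+\sum_{m_Z\ge3}c_Z\,(h_{m_Z}-y)+\frac{4y-1}2\sum_{e\ \mathrm{irreducible}}(h_{W_e}-y)
\end{equation}
and
\[
c_Z=(k_Z-2j_Z)\Bigl(y-\frac14\Bigr)+\frac{k_Z-4}4 .
\]
\end{prop}
\begin{proof}
Write $d_Z=d_{m_Z}$ and $\varepsilon_e=\varepsilon_{W_e}$. By Lemma \ref{local},
\[
\frac1{f_{W_Z}}=s^2-d_Z,\qquad \frac1{f_{W_e}}=s^3-s\sum_{Z\supset e}d_Z-\frac u2\varepsilon_e .
\]
Let $v$ be a vertex with $W_v=W_e\times A_1$. The other three edges at $v$ are reducible, and the $2$-faces at $v$ not containing $e$ have $d_Z=0$. Therefore
\[
\frac1{f_{W_v}}=\frac s{f_{W_e}}=s^4-s^2\sum_{Z\ni v}d_Z-\frac{su}2\sum_{e'\ni v}\varepsilon_{e'} .
\]
Insert these expressions into \eqref{st}. Since $P$ is simple, $\nu_1=2\nu_0$ and $\nu_2=\nu_0+\nu_3$. So the pure powers of $s$ add up to $1-\nu_3y+\nu_0y^2$. The coefficient of $d_Z$ is $-1+k_Zs-k_Zs^2=k_Zy-1$. The coefficient of $\varepsilon_e$ is $\frac u2(1-2s)=\frac12(4y-1)$.

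Now expand $\varepsilon_e=h_{W_e}-y-\sum_{Z\supset e}d_Z$ for each irreducible edge. The coefficient of $d_Z$ becomes $k_Zy-1-\frac12j_Z(4y-1)=c_Z$. Thus $1/f_P(t^{-1})$ equals \eqref{R}, which is invariant under $t\mapsto t^{-1}$.
\end{proof}

The sum \eqref{st} is an integer polynomial divided by a product of cyclotomic polynomials, and it tends to $1$ as $t\to\infty$. By Gauss's lemma, the reduced numerator and denominator of $R_P$ are therefore monic polynomials in $\Z[x]$ of the same degree.

\begin{theo}\label{poles}
Let $P\subset\H^4$ be split, and put $\tau=\tau(P)$.
\begin{enumerate}
\item The function $f_P$ has exactly two poles in the open unit disc. They are $1/\tau$ and $1/\beta$ for some real $\beta$ with $1<\beta<\tau$. Apart from $\tau^{\pm1}$ and $\beta^{\pm1}$, the poles of $f_P$ are non-real and lie on the unit circle. All poles are simple.
\item The number $\tau$ is a $2$-Salem number, a Salem number, or a totally real number of degree at most $4$. In every case it exceeds the moduli of its other conjugates, that is, it is a Perron number.
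\end{enumerate}
\end{theo}
\begin{proof}
For (1) we must show that all zeros of $R=R_P$ are simple, that two lie in $(2,\infty)$, and that the rest lie in $(-2,2)$.

For $x\in(-2,2)$ we have $y>1/4$. So $4y-1>0$, and $c_Z>0$ by Lemma \ref{faces}. By \eqref{R} and Lemma \ref{local}(1), the poles of $R$ other than $-2$ are simple, lie in $(-2,2)$, and have positive residues. Call them $\xi_1<\dots<\xi_N$. The function $R$ changes sign between consecutive poles, so it has a zero in each interval $(\xi_i,\xi_{i+1})$.

Let $r\in\{0,1,2\}$ be the order of the pole of $R$ at $x=-2$. Since $R(\infty)=1$, the function $R$ has $N+r$ zeros counted with multiplicity. Only the vertex terms of \eqref{st} can have a pole of order four at $t=-1$. Hence
\[
\lim_{x\to-2}(x+2)^2R(x)=\sum_v\lim_{t\to-1}\frac{(1+t)^4}{f_{W_v}(t)}\ge0,
\]
because at $t=-1$ we have $[d]=1$ for odd $d$ and $[d]/(1+t)=d/2$ for even $d$. So if $r=2$, then $R\to+\infty$ at $-2$. If also $N\ge1$, this gives another zero in $(-2,\xi_1)$.

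Finally, $x_\tau=\tau+1/\tau$ is the largest real zero of $R$, and it is simple. So $R$ is negative just to the left of $x_\tau$. Since $R(2)=1/f_P(1)>0$, there is a further zero $x_\beta=\beta+1/\beta$ in $(2,x_\tau)$.

If $N=0$, we have found $2\ge N+r$ distinct zeros. If $N\ge1$, we have found $N+1$ when $r\le1$ and $N+2$ when $r=2$. In every case this accounts for all zeros, which proves (1). Part (2) follows from (1) and Lemma \ref{trace}.
\end{proof}

\subsection{Growth rates of garlands}
Let $P$ be split, with two disjoint isometric orthogonal facets $F$ and $F'$. Reflect $P$ in $F'$, then reflect the new copy in its image of $F$, and so on. The first $n$ copies form a split polytope $P_n$, called a \emph{garland}. By \eqref{glue},
\begin{equation}\label{Rn}
R_{P_n}=nR_P+(n-1)\gamma_F .
\end{equation}

\begin{theo}\label{garland}
Suppose that $\tau(F)$ is a Salem number. If $1/\tau(F)$ is not a pole of $f_P$, then $\tau(P_n)$ is a $2$-Salem number for all but finitely many $n$. If it is a pole of $f_P$, then no $\tau(P_n)$ is a $2$-Salem number.
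\end{theo}
\begin{proof}
Suppose first that $R_P(x_F)=0$. By \eqref{gamma} and \eqref{Rn}, $x_F$ is one of the two zeros of $R_{P_n}$ in $(2,\infty)$. As $x_F$ has no other conjugate in $(2,\infty)$, these two zeros are not conjugate. So $\tau(P_n)$ is not a $2$-Salem number.

Now let $R_P(x_F)\ne0$. Let $p\in\Z[x]$ be the monic least common denominator of $R_P$ and $\gamma_F$; its roots lie in $[-2,2)$. Write $pR_P=\delta a$ and $p\gamma_F=\delta b$ with $\delta$ monic and $a,b$ coprime. The zeros of $\gamma_F$ in $[2,\infty)$ are $2$ and $x_F$, and $R_P$ vanishes at neither. So $\delta$ has no root in $[2,\infty)$, and $b$ vanishes at $2$ and at $x_F$. Since $\tau(F)$ is a Salem number, $x_F$ is irrational. Hence $\deg a=\deg b\ge3$.

Put
\[
a_n=pR_{P_n}/\delta=a+(n-1)(a+b).
\]
This is a monic polynomial in $\Z[x]$. By Theorem \ref{poles}, two of its roots lie in $(2,\infty)$ and the others lie in $[-2,2)$. By Lemma \ref{trace} it suffices to prove that $a_n$ is irreducible for large $n$.

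The expansions $f_P=1+\nu_3(P)t+\cdots$ and $f_F=1+\nu_2(F)t+\cdots$ give
\[
R_P+\gamma_F=-\frac{\nu_3(P)-\nu_2(F)-2}{x}+O(x^{-2}).
\]
The normals of the facets adjacent to $F'$ span the orthogonal complement of the normal of $F'$. So they are not all orthogonal to the normal of $F$, and some neighbour of $F'$ is not a neighbour of $F$. Hence $\nu_3(P)>\nu_2(F)+2$ and $\deg(a+b)=\deg a-1$.

Since $a_n/(n-1)\to a+b$, all but one of the roots of $a_n$ stay in a fixed disc. If $a_n$ is reducible, it therefore has a non-constant monic integer factor with all roots in this disc. There are only finitely many such polynomials of degree less than $\deg a$. Each divides at most one $a_n$, because $a$ and $a+b$ are coprime.
\end{proof}

\begin{exa}
For the polytope $T'$ of \S\ref{trunc}, Proposition \ref{formula} gives the numerator
\[
x^9-4x^8-6x^7+28x^6+8x^5-56x^4+4x^3+28x^2-4x-2
\]
of $R_{T'}$. It is irreducible by Eisenstein's criterion, so $\tau(T')$ is a $2$-Salem number. For $F=[3,5,3]$, the function $S_F=1-h_{H_3}-h_3$ changes sign on $(2,3)$. So $x_F$ is not an integer, and $\tau(F)$ is a Salem number. Having only one conjugate greater than $2$, the number $x_F$ is not a root of the polynomial above. Thus almost all garlands $T'_n$ have $2$-Salem growth rates.
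\end{exa}

For the dodecahedral facets of $D$ the number $\tau(F)$ is quadratic, but here we can treat every $n$ directly.

\begin{theo}\label{six}
Let $D_n$ be the garland built from $D$ along the two dodecahedra of \S\ref{half}. For every $n\ge1$, the growth rate $\tau(D_n)$ is a $2$-Salem number of degree $6$. These numbers are pairwise distinct.
\end{theo}
\begin{proof}
Since $h_4-y=y/x$, Proposition \ref{formula} gives
\[
R_D=1-76y+\nu_0(D)y^2+12(5y-1)y/x .
\]
For the $120$-cell it gives $1-120y+600y^2$, which equals $17/2$ at $x=2$. The volume of $D$ is half as large, so $R_D(2)=17/4$, and hence $\nu_0(D)=350$. For the dodecahedron, $S_F=1-10y$. By \eqref{gamma} and \eqref{Rn},
\[
x(x+2)^2R_{D_n}=x^3-(62n+10)x^2+(174n+16)x+36n .
\]
This cubic is negative at $-1$, positive at $0$ and $2$, and equal to $-15$ at $3$. So it has one root in $(-1,0)$, one in $(2,3)$, and a third root $z>62n+7$. If it were reducible, $z$ would be an integer and $z-3$ would divide $15$, which is impossible. Now apply Lemma \ref{trace}. Different values of $n$ give different minimal polynomials.
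\end{proof}

\subsection{Growth rates of Coxeter dominoes}
For $T$ all the coefficients $c_Z$ equal $1/2$, and Proposition \ref{formula} gives
\[
R_T=1-\tfrac{17}2y+2y^2+h_5+2h_3+(4y-1)\bigl(3h_{H_3}+\tfrac32h_{A_3}\bigr).
\]
Put
\[
\psi=x^2+x-1,\qquad \psi^*=x^2-x-1,\qquad p=(x+2)^2(x+1)x(x-1)\psi\psi^* .
\]
Put $q_0=pR_T$, and $q_F=p(R_T+\gamma_F)$ for $F=A,B,C$. By \eqref{gamma} and \S\ref{trunc},
\begin{align*}
q_0&=x^9-6x^8-6x^7+43x^6+11x^5-91x^4-4x^3+55x^2-3x-6,\\
q_A&=-4x^8+2x^7+28x^6-9x^5-57x^4+12x^3+31x^2-5x-2,\\
q_B&=-4x^8+x^7+30x^6-5x^5-65x^4+8x^3+39x^2-4x-4,\\
q_C&=-4x^8+2x^7+29x^6-9x^5-63x^4+11x^3+41x^2-3x-6.
\end{align*}
By \eqref{glue}, a domino with parameters $\ell,m,k$ has $1/f=q/p$, where
\[
q=q_0+\ell q_A+mq_B+kq_C .
\]
The polynomial $t^9q(t+1/t)$ is Umemoto's $Q_{\ell,m,n}(t)$, with $n=\ell+m+k$. In what follows, $\ell,m,k$ are arbitrary non-negative integers.

\begin{prop}\label{roots}
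The polynomial $q$ has nine real roots $r_1<\dots<r_9$. For $i\le8$ the root $r_i$ lies in the open interval $I_i$ of Table \ref{signs}, and $4n+5<r_9<4n+7$. Moreover,
\begin{equation}\label{quarter}
\prod_{i=1}^8|\psi(r_i)|<\frac14 ,
\end{equation}
and $q$ is not divisible by $\phi:=x^3-4x-1$.
\end{prop}

\begin{table}[ht]
\[
\begin{array}{c|r|rrrr}
&\text{endpoints}&q_0&q_A&q_B&q_C\\ \hline
I_1&-1.95&-41.89&-44.98&-0.13&-39.22\\
&-1.75&10.06&2.35&11.57&3.28\\ \hline
I_2&-1.6&0.33&1.30&0.59&1.25\\
&-1.565&-2.91&-0.22&-2.03&-0.33\\ \hline
I_3&-0.93&-0.60&-1.89&-1.56&-2.14\\
&-0.8&4.16&1.55&2.06&0.66\\ \hline
I_4&-0.45&3.29&3.48&2.63&0.46\\
&-0.15&-4.35&-0.62&-2.58&-4.70\\ \hline
I_5&0.36&-1.51&-0.17&-1.07&-2.30\\
&0.5&1.01&1.34&0.99&0.36\\ \hline
I_6&0.8&0.22&0.78&1.00&2.07\\
&0.93&-3.48&-2.01&-1.88&-0.14\\ \hline
I_7&1.56&-0.22&-1.30&-1.54&-2.77\\
&1.6&3.96&2.24&2.16&0.40\\ \hline
I_8&2.1&4.88&7.99&5.52&12.10\\
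&2.14&-15.64&-11.54&-15.67&-5.06
\end{array}
\]
\caption{Values at the endpoints of the intervals $I_i$, rounded to two decimals. Only the signs are used.}\label{signs}
\end{table}

\begin{proof}
In each row of Table \ref{signs} the four values have the same sign, and the sign changes across each $I_i$. This gives $r_1,\dots,r_8$. Their sum lies in $(-0.11,0.905)$, and the sum of all nine roots is $4n+6$. This gives the bounds for $r_9$.

Each of $q_0,q_A,q_B,q_C$ is congruent to $2$ modulo $\psi$. So the resultant of $q$ and $\psi$ is $\prod_{i=1}^9\psi(r_i)=4(n+1)^2$. Since $\psi(r_9)>16(n+1)^2$, we obtain \eqref{quarter}.

Modulo $\phi$ we have
\[
q_0\equiv-2,\qquad q_A\equiv-q_B\equiv-2x^2+4x+2,\qquad q_C\equiv4x-2 .
\]
If $\phi$ divided $q$, the coefficient of $x^2$ would give $\ell=m$, and the coefficient of $x$ would then give $k=0$. But in that case $q\equiv-2$.
\end{proof}

The cubic $\phi$ needs this separate treatment because its roots lie in $I_1$, $I_4$ and $I_8$. We now show that no other factor is compatible with the position of the roots.

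\begin{theo}\label{main}
For all non-negative integers $\ell,m,n$ with $\ell+m\le n$, the polynomial $Q_{\ell,m,n}(t)$ is irreducible over $\Z$. The growth rate of every Coxeter domino is a $2$-Salem number of degree $18$.
\end{theo}
\begin{proof}
By Proposition \ref{roots} and Lemma \ref{trace}, it suffices to show that $q$ is irreducible. Suppose it is not. Then $q$ has a monic irreducible factor $g\in\Z[x]$ with $g(r_9)\ne0$. Let $J\subset\{1,\dots,8\}$ be the set of $i$ with $g(r_i)=0$.

Suppose that $8\notin J$. Then all roots of $g$ lie in $(-2,1.6)$. By Kronecker's theorem, $g$ is the minimal polynomial of $2\cos(2\pi/d)$ for some $d$ with $3\le d\le9$. These seven numbers are
\[
-1,\quad 0,\quad 0.618\ldots,\quad 1,\quad 1.246\ldots,\quad 1.414\ldots,\quad 1.532\ldots,
\]
and none of them lies in any $I_i$. Hence $8\in J$.

Let $h$ be one of the seven polynomials in Table \ref{bounds}. It does not vanish at $r_8$. For $h=\phi$ this holds because $\phi$ is irreducible and does not divide $q$, and for the others it is clear. So the resultant of $g$ and $h$ is a non-zero integer, and
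\begin{equation}\label{res}
\prod_{i\in J}|h(r_i)|\ge1 .
\end{equation}
Each $h$ is monotone on each $I_i$, so the bounds in Table \ref{bounds} come from the endpoints.

\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
h&I_1&I_2&I_3&I_4&I_5&I_6&I_7&I_8\\ \hline
x+1&0.95&0.6&0.2&0.85&1.5&1.93&2.6&3.14\\
x&1.95&1.6&0.93&0.45&0.5&0.93&1.6&2.14\\
x-1&2.95&2.6&1.93&1.45&0.64&0.2&0.6&1.14\\
x-2&3.95&3.6&2.93&2.45&1.64&1.2&0.44&0.14\\
\psi&0.86&0.116&1.16&1.25&0.52&0.8&3.16&5.72\\
\psi^*&4.76&3.16&0.8&0.83&1.25&1.16&0.127&1.44\\
\phi&0.65&1.43&1.92&0.71&2.88&3.92&3.45&0.25
\end{array}
\]
\caption{Upper bounds for $|h|$ on the intervals $I_i$.}\label{bounds}
\end{table}

Each row of Table \ref{cases} prescribes some indices in $J$ and some not in $J$. To bound the product in \eqref{res}, multiply the entries of Table \ref{bounds} for the indices prescribed to be in $J$, together with those entries for unspecified indices that exceed $1$. For example, row (a) gives
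\[
0.127\cdot1.44\cdot3.16\cdot1.25\cdot1.16<0.84 .
\]
Every bound is less than $1$, so none of the listed configurations occurs.

\begin{table}[ht]
\[
\begin{array}{c|l|l|c|c}
&\text{in }J&\text{not in }J&h&\text{bound}\\ \hline
\text{(a)}&7,8&1&\psi^*&0.84\\
\text{(b)}&2,8&7&\psi&0.97\\
\text{(c)}&1,2,3,7,8&5,6&x+1&0.94\\
\text{(d)}&1,2,7,8&3,5,6&\phi&0.81\\
\text{(e)}&1,5,6,7,8&2&x-1&0.73\\
\text{(f)}&1,7,8\text{ and one of }3,4&2\text{ and one of }5,6&\psi^*&0.91\\
\text{(g)}&7,8&2,3,4&x-2&0.48\\
\text{(h)}&3,8&2,6,7&x+1&0.95\\
\text{(i)}&8&2,3,6,7&\phi&0.72\\
\text{(j)}&6,8&1,2,7&x-1&0.64\\
\text{(k)}&6,8&2,3,7&x-1&0.98\\
\text{(l)}&1,3,4,6,8&2,5,7&x+1&0.98\\
\text{(m)}&1,3,5,6,8&2,4,7&x-1&0.84\\
\text{(n)}&1,3,4,5,6,8&2,7&x&0.82
\end{array}
\]
\caption{Configurations that contradict \eqref{res}. Here ``one of'' means ``at least one of''.}\label{cases}
\end{table}

\emph{Step 1: $2\notin J$.} Suppose that $2\in J$. Then $7\in J$ by (b), and $1\in J$ by (a). Dividing \eqref{quarter} by \eqref{res} with $h=\psi$ gives
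\[
\prod_{i\in\{3,4,5,6\}\setminus J}|\psi(r_i)|<\frac14 .
\]
But $|\psi|>1$ on $I_3\cup I_4$, and $|\psi|>1/4$ on $I_5\cup I_6$. So both $5$ and $6$ occur in this product, that is, $5,6\notin J$. Now (c) or (d) applies, a contradiction.

\emph{Step 2: $7\notin J$.} Suppose that $7\in J$. Then $1\in J$ by (a). By (e), at least one of $5,6$ is not in $J$. By (f), neither $3$ nor $4$ is in $J$. This contradicts (g).

\emph{Step 3.} We now have $2,7\notin J$. Rows (h) and (i) give $6\in J$. Rows (j) and (k) give $1,3\in J$. Rows (l), (m) and (n) give $4,5\notin J$. Thus $J=\{1,3,6,8\}$. The sum of the roots of $g$ is an integer, whereas Table \ref{signs} gives
\[
0.02<r_1+r_3+r_6+r_8<0.52 .
\]
This contradiction shows that $q$ is irreducible.
\end{proof}

\begin{cor}
As $X\to\infty$, the number of distinct $2$-Salem numbers below $X$ that are growth rates of Coxeter dominoes is asymptotic to $X^3/512$.
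\end{cor}
\begin{proof}
Each copy of $T$ has one facet of type $C$, so $2k\le n+1$. Conversely, every triple $(\ell,m,k)$ with $2k\le n+1$ is realized by a chain in which no two consecutive gluings are of type $C$. There are $N^3/8+O(N^2)$ such triples with $n\le N$. The coefficients of $x^8$, $x^7$ and $x^6$ in $q$ determine $n$, $m$ and $\ell$. So by Theorem \ref{main}, different triples give different growth rates. Finally, $\tau=4n+O(1)$ by Proposition \ref{roots}.
\end{proof}

\end{document}
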